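\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\End}{\operatorname{End}} \newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}} \newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ev}{\operatorname{ev}} \newcommand{\coev}{\operatorname{coev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}} \newcommand{\Q}{\mathcal{Q}}
\newcommand{\Qb}{\overline{\mathbb Q}} \newcommand{\m}{\mathfrak m}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section] \newtheorem{corol}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition} \newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teor]{Definition} \newtheorem{ejem}[teor]{Example}
\theoremstyle{remark} \newtheorem{obs}[teor]{Remark}

\begin{document}

\title{Tensor categories of matrix product operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

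\begin{abstract}
Consider a family of matrix product operators on a spin chain, possibly infinite, that contains the
identity, is closed under products and adjoints, and has norms that neither grow nor decay
exponentially. We show that it forms a unitary tensor category, and that the associator of this
category can be written with algebraic numbers. For bounded bond dimension there are only finitely
many possible associators. Thus these symmetries, invertible or not, have no continuous anomalies.
The arithmetic statement comes from a theorem on module categories over locally semisimple algebras.
\end{abstract}

\maketitle

\section{Introduction}

Ocneanu rigidity says that a fusion category in characteristic zero has no deformations. In
particular its associator can be written with algebraic numbers \cite{ENO}. Nothing like this is true
when there are infinitely many simple objects: the categories $\mathrm{Vec}_{\mathbb Z^3}^\beta$
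depend on a parameter $\beta\in H^3(\mathbb Z^3,\mathbb C^*)\cong\mathbb C^*$. The purpose of this
paper is to show that rigidity is restored if the category acts on a spin chain by matrix product
operators.

The ground field $k$ is algebraically closed of characteristic zero. A \emph{tensor category} means
here a semisimple rigid $k$-linear monoidal category with finite dimensional morphism spaces, simple
unit, and countably many simple objects up to isomorphism. Its \emph{$F$-matrices} are the matrices of
the associator with respect to bases of the spaces $\Hom(a\otimes b,c)$, for $a,b,c$ simple. The
category is \emph{defined over $\Qb$} if the bases can be chosen so that all $F$-matrices have
algebraic entries.

Galindo's Clifford theory \cite{Ga} studies a module category over a strongly graded tensor category
by restricting it to the trivial component. This reduction gives no information if the restriction is
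still simple. That is the situation for a spin chain, where the module category consists of the
finitely generated projective modules over an infinite tensor product of matrix algebras. We ask
which tensor categories can act on it.

Let $H$ be a finite dimensional Hilbert space and $M=\End(H)$. Let $\tau$ be the normalized trace of
$M^{\otimes n}$, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Fix an orthonormal basis $m_0=1,m_1,m_2,\dots$ of
$M$ formed by Hermitian matrices. A \emph{tensor} is a finite dimensional vector space $V$ with an
element $u=\sum_i u_i\otimes m_i\in\End(V)\otimes M$. The number $\dim V$ is its \emph{bond
dimension}, and its \emph{matrix product operators} are
\[
O^{(n)}_V=\sum_{i_1,\dots,i_n}\Tr(u_{i_n}\cdots u_{i_1})\,m_{i_1}\otimes\cdots\otimes m_{i_n}\in M^{\otimes n}.
\]
The tensor is \emph{irreducible} if $u\neq0$ and the $u_i$ have no common invariant subspace other
than $0$ and $V$. The \emph{trivial} tensor is $V=\mathbb C$, $u=1$.

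\begin{defin}\label{def mpo}
An \emph{MPO algebra} on $H$ is a countable family $(V_a)_{a\in I}$ of pairwise non-isomorphic
irreducible tensors, containing the trivial one, whose operators $O_a^{(n)}$ satisfy:
\begin{itemize}
\item[(i)] for each $a$ there is $\bar a\in I$ with $(O_a^{(n)})^*=O_{\bar a}^{(n)}$ for all large $n$;
\item[(ii)] for each $a,b$ there are constants $N_{ab}^c$, almost all zero, with
$O^{(n)}_aO^{(n)}_b=\sum_cN_{ab}^c\,O^{(n)}_c$ for all large $n$;
\item[(iii)] $\limsup_n\|O_a^{(n)}\|_2^{1/n}=1$ for each $a$.
\end{itemize}
\end{defin}

The definition involves only the operators. No fusion tensors, associator or duality morphisms are
assumed to exist, and $I$ may be infinite. We prove the following.

\begin{teor}\label{main}
Let $(V_a)_{a\in I}$ be an MPO algebra on $H$.
\begin{enumerate}
\item Modulo nilpotent tensors, the direct sums of the $V_a$ form a unitary tensor category $\C$,
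with simple objects $V_a$ and fusion coefficients $N_{ab}^c$.
\item The category $\C$ is defined over $\Qb$.
\item Fix $H$ and an integer $D$. Let the MPO algebra vary, together with a set $S\subseteq I$ such
that $\sum_{a\in S}\dim V_a\le D$. Then the family of $F$-matrices $F_{abc}^d$, with $a,b,c\in S$,
takes finitely many values up to relabelling and change of bases.
\end{enumerate}
\end{teor}

Part (2) is a case of a statement about module categories. An algebra is \emph{locally semisimple} if
each finite subset lies in a finite dimensional semisimple unital subalgebra. An \emph{action} of
$\C$ on an algebra $A$ is a $k$-linear monoidal functor from $\C$ to $A$-bimodules. It makes the
finitely generated projective $A$-modules a $\C$-module category. The action is \emph{balanced} if
$A$ has a trace and a class in $A/[A,A]$, pairing to $1$, which are invariant in the sense of
Definition \ref{def balanced}.

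\begin{teor}\label{balanced}
A tensor category with a balanced action on a locally semisimple algebra is defined over $\Qb$.
\end{teor}

For a group of unitary matrix product operators, the associator is the $3$-cocycle of Chen, Liu and
Wen \cite{CLW}; see also \cite{KS}. Evington and Gir\'on Pacheco \cite{EG} restrict the possible
cocycles on UHF algebras by means of algebraic $K_1$. For invertible objects their determinant method
gives more than ours. Finite MPO algebras were related to fusion categories in \cite{BMW}, under
additional assumptions such as the zipper condition, and to weak Hopf algebras in \cite{MRG}. Evans
and Jones \cite{EJ} showed that a fusion category of symmetries of a tensor product chain has integer
dimensions. If $I$ is finite, part (2) of Theorem \ref{main} follows from part (1) and \cite{ENO}.
Its new content concerns infinite non-invertible symmetries.

The proof of Theorem \ref{balanced} is an averaging argument, like the proof of Ocneanu rigidity. The
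closest precedent in the infinite case is due to Bichon \cite{Bi}, who used the Haar trace of a Hopf
algebra of Kac type to embed its bialgebra cohomology in its Hochschild cohomology. Here there need
not be a fiber functor, and the averaging maps are built on a finite part of the category at a time.
The passage from derivations to algebraic numbers is the familiar one from the theory of rigid
lattices. Part (1) uses the Perron--Frobenius theory of matrix product states \cite{EH,FNW}.

\begin{obs}
These are rigidity results; we do not classify the categories that occur. Theorem \ref{main} does not
cover algebras whose unit is a proper projection. The word ``balanced'' cannot be removed from Theorem
\ref{balanced}: the finite dimensional type~$1$ modules over $U_q(\mathfrak{sl}_2)$ act on $A=k$
through the forgetful functor, also for transcendental $q$.
\end{obs}

Section 2 gives a descent criterion and defines balanced actions. Theorem \ref{balanced} is proved in
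Section 3, and Theorem \ref{main} in Section 4. Section 5 contains examples and an application to
graded tensor categories.

\section{Preliminaries}

We treat monoidal categories as strict. The letters $a,b,c,d,e,x,y$ denote members of a fixed set of
representatives of the simple objects. We write $a^*$ for the representative with
$\Hom(1,a\otimes a^*)\ne0$.

\subsection{Connections and descent}

Composition gives isomorphisms
\begin{align}
\bigoplus_e\Hom(e\otimes c,d)\otimes\Hom(a\otimes b,e)&\to\Hom(a\otimes b\otimes c,d),\label{left}\\
\bigoplus_e\Hom(a\otimes e,d)\otimes\Hom(b\otimes c,e)&\to\Hom(a\otimes b\otimes c,d).\label{right}
\end{align}
The map $F_{abc}^d$ is \eqref{left} followed by the inverse of \eqref{right}.

Let $\partial$ be a derivation of the field $k$. A \emph{connection} on a vector space is an additive
map $\nabla$ such that $\nabla(\lambda v)=\partial(\lambda)v+\lambda\nabla v$. Every basis defines one,
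and connections pass to direct sums and tensor products. If $r$ is a linear map between spaces with
connections, then $\nabla r:=\nabla\circ r-r\circ\nabla$ is linear. We call $r$ \emph{horizontal} if
$\nabla r=0$.

\begin{lem}\label{descent}
Suppose that for every derivation $\partial$ of $k$ and every finite set $\Sigma$ of quadruples there
are connections on the spaces $\Hom(a\otimes b,c)$ such that $F_{abc}^d$ is horizontal for all
$(a,b,c,d)\in\Sigma$. Then $\C$ is defined over $\Qb$.
\end{lem}

\begin{proof}
Choose bases and fix $\Sigma$. The $F$-matrices indexed by $\Sigma$ form a $k$-point $p$ of an affine
space $Y$. The changes of bases that affect them form a finite product $G$ of general linear groups,
acting on $Y$ over $\mathbb Q$. Writing the connections as $\partial+\xi$, with $\xi\in\Lie G$, the
hypothesis becomes $\partial p+\xi\cdot p=0$. So $\partial p\in\Lie G\cdot p$ for every $\partial$.

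Let $Z\subseteq Y$ be the irreducible $\Qb$-variety with generic point $p$. Its tangent space at $p$
consists of the derivations $\Qb(p)\to k$, and these extend to $k$. Hence
$T_pZ\subseteq\Lie G\cdot p$, and the action map $G\times Z\to Y$ has rank $\dim Gp$ at $(1,p)$. This
is its generic rank, since the rank at $(g,z)$ does not depend on $g$. By generic smoothness, the
irreducible $\Qb$-variety $\overline{GZ}$ has dimension $\dim Gp$. Thus $Gp$ is a dense open subset of
$\overline{GZ}(k)$, and it contains a $\Qb$-point.

Now exhaust the quadruples by finite sets $\Sigma_1\subseteq\Sigma_2\subseteq\cdots$, with
corresponding $p_n$, $Y_n$, $G_n$. The set $G_n(k)p_n\cap Y_n(\Qb)$ is not empty, and it is a single
$G_n(\Qb)$-orbit by the Nullstellensatz. Since $G_{n+1}\to G_n$ is a projection onto some factors, each
of these sets maps onto the preceding one. So we can choose compatible points $q_n$ in them. The sets
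$T_n=\{g\in G_n(k):gp_n=q_n\}$ are cosets of closed subgroups. For fixed $n$, the images in $T_n$ of
the $T_l$, $l\geq n$, form a decreasing chain of such cosets, which must stabilize. Therefore
$\varprojlim T_n$ is not empty, and any of its elements is the required change of bases.
\end{proof}

\subsection{Balanced actions}

Let $\Phi$ be an action of $\C$ on $A$. We denote by $\xi\zeta$ the image of $\xi\otimes\zeta$ under
the isomorphism $\Phi(X)\otimes_A\Phi(Y)\to\Phi(X\otimes Y)$. Put
\[
h(X)=\Phi(X)/[A,\Phi(X)].
\]
The rule $\xi\zeta\mapsto\zeta\xi$ defines natural isomorphisms
$\rho_{X,Y}:h(X\otimes Y)\to h(Y\otimes X)$. Since $\C$ is semisimple, a natural endomorphism of the
functor $h$ is the same as a family of endomorphisms of the spaces $h(a)$.

\begin{defin}\label{def balanced}
The action is \emph{balanced} if $h$ has a natural idempotent $\Pi$ such that $\Pi_1$ has rank one,
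$\Pi_a=0$ for $a\neq1$, and $\rho_{X,Y}\Pi_{X\otimes Y}=\Pi_{Y\otimes X}\rho_{X,Y}$ for all $X,Y$.
\end{defin}

Thus $\Pi_1=t(-)R$, where $t$ is a trace on $A$, $R\in A/[A,A]$, and $t(R)=1$. We have a
factorization $\Pi=\eta\varepsilon$ through natural maps
\[
\eta_X:\Hom(1,X)\to h(X),\qquad\varepsilon_X:h(X)\to\Hom(1,X),\qquad\varepsilon\eta=\id,
\]
determined by $\eta_1(1)=R$ and $\varepsilon_1=t$.

The next lemma is the way in which translation invariance will be used.

\begin{lem}\label{shift}
Let $\sigma_X:\Phi(X)\to\Phi(X)$ be $k$-linear maps, natural in $X$, such that
$\sigma(\xi\zeta)=\sigma(\xi)\sigma(\zeta)$. Suppose that the spaces $h(a)$ are finite dimensional,
and that $1$ is a simple eigenvalue of $\sigma$ on $h(1)$ and is not an eigenvalue on $h(a)$ for
$a\ne1$. Then the action is balanced.
\end{lem}

\begin{proof}
Being multiplicative, $\sigma$ induces a natural endomorphism of $h$ that commutes with $\rho$. Take
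for $\Pi$ its spectral projection at the eigenvalue $1$.
\end{proof}

\section{Module categories over locally semisimple algebras}

\emph{Throughout this section $\Phi$ is a balanced action of $\C$ on a locally semisimple algebra $A$.}

For a sequence of simple objects put
\[
P(a_1,\dots,a_n)=\Phi(a_1)\otimes_k\cdots\otimes_k\Phi(a_n),\qquad
N(a_1,\dots,a_n)=\Hom(1,a_1\otimes\cdots\otimes a_n).
\]
A morphism $f:a_1\otimes\cdots\otimes a_n\to d$ gives a linear map
\[
\widehat f:P(a_1,\dots,a_n)\to\Phi(d),\qquad\xi_1\otimes\cdots\otimes\xi_n\mapsto\Phi(f)(\xi_1\cdots\xi_n).
\]
There are two kinds of operations on the spaces $P$. The \emph{rotation} $\rho$ moves the first factor
to the end. A \emph{contraction} applies $\widehat f$ to two consecutive factors, for some
$f:a_i\otimes a_{i+1}\to e$.

For a unital subalgebra $B\subseteq A$, let $P_B$ be the cyclic tensor product over $B$. This is the
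quotient of $P$ in which elements of $B$ can be moved across each of the $n$ gaps, including the gap
between the last factor and the first. Both operations descend to $P_B$, and
$P_A(a_1,\dots,a_n)=h(a_1\otimes\cdots\otimes a_n)$.

On the spaces $N$, contractions are given by composition with $\id\otimes f\otimes\id$, and we define
the rotation as $\varepsilon\rho\eta$. Since $\Pi$ commutes with $\rho$, this rotation is invertible,
and $\eta:N\to P_A$ and $\varepsilon:P_A\to N$ commute with both operations. The composition
$P\to P_A\to N$ will also be called $\varepsilon$.

\begin{lem}\label{lift}
Let $J$ be a finite set of simple objects. For the sequences in $J$ of length $3$ and $4$ there are
linear maps $\gamma:N\to P$ that satisfy $\varepsilon\gamma=\id$ and commute with all rotations and
contractions among these sequences.
\end{lem}

\begin{proof}
Choose linear lifts $N\to P$ of the maps $\eta$. Commutation with the operations amounts to finitely
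many linear identities, all of which hold in $P_A$. Each of them follows from finitely many defining
relations of $P_A$. So they hold in $P_B$ for some finite dimensional semisimple subalgebra $B$.

Let $\sum z'\otimes z''\in B\otimes B$ be a separability element. That is, $\sum z'z''=1$ and
$\sum wz'\otimes z''=\sum z'\otimes z''w$ for $w\in B$. Inserting a copy of it in each gap we get a
well defined map $P_B\to P$,
\[
\xi_1\otimes\cdots\otimes\xi_n\mapsto\sum z_n''\xi_1z_1'\otimes z_1''\xi_2z_2'\otimes\cdots\otimes z_{n-1}''\xi_nz_n'.
\]
It is a section of $P\to P_B$ and commutes with rotations. It also commutes with contractions, because
$\widehat f$ is an $A$-balanced bimodule map and $\sum z'z''=1$. Let $\gamma$ be the composition
$N\to P\to P_B\to P$.
\end{proof}

\begin{prop}\label{expectation}
Let $J$ be a finite set of simple objects. There are linear maps
\[
E:\Hom_k\big(P(a_1,\dots,a_n),\Phi(d)\big)\to\Hom(a_1\otimes\cdots\otimes a_n,d),
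\]
for $n=2,3$ and $a_i,d\in J$, such that $E(\widehat f)=f$ and
\begin{align}
E\big(r(\widehat f\otimes\id)\big)&=E(r)(f\otimes\id),&
E\big(r(\id\otimes\widehat f)\big)&=E(r)(\id\otimes f),\label{inner}\\
E\big(\widehat f(r\otimes\id)\big)&=f(E(r)\otimes\id),&
E\big(\widehat f(\id\otimes r)\big)&=f(\id\otimes E(r)).\label{outer}
\end{align}
In \eqref{inner} and \eqref{outer}, $r$ is any linear map and $f$ is any morphism, each with two
inputs and one output in $J$, for which the composition makes sense.
\end{prop}

\begin{proof}
Apply Lemma \ref{lift} to $J\cup J^*$. By rigidity and semisimplicity, every linear map
$N(a_1,\dots,a_n,d^*)\to N(d,d^*)$ is composition with $g\otimes\id$ for a unique
$g:a_1\otimes\cdots\otimes a_n\to d$. So we can define $E(r)$ by
\[
(E(r)\otimes\id)\,s=\varepsilon\,(r\otimes\id)\,\gamma(s),\qquad s\in N(a_1,\dots,a_n,d^*).
\]
Naturality of $\varepsilon$ and $\varepsilon\gamma=\id$ give $E(\widehat f)=f$. The identities
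\eqref{inner} hold because $\gamma$ commutes with contractions.

Let $r:P(a,b)\to\Phi(e)$ and $x,y\in J\cup J^*$. We claim that
\begin{equation}\label{claim}
\varepsilon\,(r\otimes\id\otimes\id)\,\gamma(s)=(E(r)\otimes\id\otimes\id)\,s,\qquad s\in N(a,b,x,y).
\end{equation}
An element of $N(e,x,y)$ is determined by its contractions with the morphisms $q:x\otimes y\to e^*$.
Since $\varepsilon$ and $\gamma$ commute with contractions, the contraction of the left side with $q$
is
\[
\varepsilon\,(r\otimes\id)\,\gamma\big((\id\otimes\id\otimes q)s\big)=(E(r)\otimes q)\,s .
\]
This is also the contraction of the right side, so \eqref{claim} holds.

Next let $s\in N(y,a,b,x)$, and apply \eqref{claim} to $\rho s$. On $P$ we have
$\rho(\id\otimes r\otimes\id)=(r\otimes\id\otimes\id)\rho$. The same identity for $\widehat{E(r)}$,
followed by the surjection $\varepsilon$, gives the corresponding identity for $E(r)$ on $N$. As
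$\varepsilon$ and $\gamma$ commute with $\rho$, we obtain
\begin{equation}\label{claim2}
\varepsilon\,(\id\otimes r\otimes\id)\,\gamma(s)=(\id\otimes E(r)\otimes\id)\,s .
\end{equation}
In \eqref{claim} and \eqref{claim2}, take the last object of the sequence to be $d^*$, where $d$ is the
output of $f$, and contract with $f$. This gives \eqref{outer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{balanced}]
We check the hypothesis of Lemma \ref{descent}. Given $\partial$ and $\Sigma$, let $J$ contain all the
simple objects that occur in the nonzero terms of \eqref{left} and \eqref{right} for the quadruples in
$\Sigma$. Choose any connections on the vector spaces $\Phi(a)$. For a morphism $f$ with two or three
inputs and one output in $J$, define
\[
\nabla f=E(\nabla\widehat f\,).
\]
This is a connection, because $E$ is linear and $E(\widehat f)=f$. For $f:a\otimes b\to e$ and
$g:e\otimes c\to d$, the Leibniz rule and Proposition \ref{expectation} give
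\begin{align*}
\nabla\big(g(f\otimes\id)\big)&=E\big((\nabla\widehat g)(\widehat f\otimes\id)\big)+E\big(\widehat g\,(\nabla\widehat f\otimes\id)\big)\\
&=(\nabla g)(f\otimes\id)+g(\nabla f\otimes\id).
\end{align*}
So \eqref{left} is horizontal. In the same way \eqref{right} is horizontal, and hence so is
$F_{abc}^d$.
\end{proof}

\section{Matrix product operators}

\subsection{Tensors as bimodules}

In this subsection $k$ is any algebraically closed field containing $\mathbb C$, and $M$ and $\tau$
are extended to $k$.

A tensor is a finite dimensional module over the free algebra on the letters $u_i$. Let $\m$ be the
ideal generated by these letters. The product of two tensors $(V,u)$ and $(W,u')$ is $V\otimes W$ with
the element $\sum u_i\otimes u'_j\otimes m_im_j$. This makes the tensors an abelian monoidal category
with exact product, whose unit is the trivial tensor. We write $T_V=u_0=(\id\otimes\tau)(u)$.

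A tensor is \emph{nilpotent} if a power of $\m$ kills it. The nilpotent tensors form a Serre
subcategory, stable under products with arbitrary tensors. Let $\Q$ be the quotient category; it is
monoidal. Given $W$, put $W'=\m^{\dim W}W$, and let $W^\sharp$ be the quotient of $W'$ by its largest
nilpotent submodule. Then $W^\sharp$ has no nonzero nilpotent submodule or quotient, and the maps
$W\leftarrow W'\to W^\sharp$ are isomorphisms in $\Q$. Moreover,
\[
\Hom_\Q(V,W)=\Hom(V^\sharp,W^\sharp).
\]
In particular, non-isomorphic irreducible tensors are non-isomorphic simple objects of $\Q$.

Put $\Gamma_n(V)=V\otimes M^{\otimes n}$, and let $\Gamma(V)$ be the direct limit along the maps
\[
\iota(v\otimes z)=\sum_iu_iv\otimes z\otimes m_i .
\]
Then $A=\Gamma(1)=\bigcup_nM^{\otimes n}$ is locally semisimple, and $\Gamma(V)$ is an $A$-bimodule.
For the related passage from graded modules over a free algebra to modules over such a limit, see
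\cite{Sm}. The products $(v\otimes z)(v'\otimes z')=v\otimes v'\otimes zz'$ commute with $\iota$. They
give isomorphisms $\Gamma_n(V)\otimes_{M^{\otimes n}}\Gamma_n(W)\cong\Gamma_n(V\otimes W)$, and in the
limit
\[
\Gamma(V)\otimes_A\Gamma(W)\cong\Gamma(V\otimes W).
\]
The functor $\Gamma$ is exact and kills the nilpotent tensors. So it defines a monoidal functor from
$\Q$ to $A$-bimodules.

\begin{prop}\label{algebraic}
Let $\C$ be a full monoidal subcategory of $\Q$ which is a tensor category, and whose simple objects
are irreducible tensors. Suppose that $1$ is not an eigenvalue of $T_V$ for any nontrivial simple
object $V$. Then $\C$ is defined over $\Qb$.
\end{prop}

\begin{proof}
The maps $\sigma(v\otimes z)=v\otimes1\otimes z$ commute with $\iota$. They define a multiplicative
natural endomorphism of $\Gamma$, which is still natural on $\Q$.

The map $v\otimes z\mapsto\tau(z)v$ identifies $\Gamma_n(V)$ modulo commutators with $V$. It
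transforms $\iota$ into $T_V$, and $\sigma$ into the identity from level $n$ to level $n+1$. Hence
$h(V)$ is the sum of the generalized eigenspaces of $T_V$ for the nonzero eigenvalues, and $\sigma$
acts on it as $T_V^{-1}$. By Lemma \ref{shift} the action of $\C$ on $A$ is balanced, and Theorem
\ref{balanced} applies.
\end{proof}

\subsection{The tensor category of an MPO algebra}

We return to $k=\mathbb C$ and fix an MPO algebra $(V_a)_{a\in I}$. For $z\in\End(V)$, let
$O_V^{(n)}(z)$ be defined like $O_V^{(n)}$, but with coefficients $\Tr(z\,u_{i_n}\cdots u_{i_1})$. The
conjugate tensor $\overline V$ is given by $\sum\overline{u_i}\otimes m_i$. We have
\[
O^{(n)}_{V\otimes W}(z\otimes z')=O^{(n)}_V(z)\,O^{(n)}_W(z'),\qquad O^{(n)}_{\overline V}=(O_V^{(n)})^*,
\]
and $\overline{V\otimes W}\cong\overline W\otimes\overline V$.

Every power of $\m$ maps onto $\prod\End(V)$, for any finite set of non-isomorphic irreducible tensors
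$V$. So their characters are linearly independent on that power. Therefore condition (i) of Definition
\ref{def mpo} says that $\overline{V_a}\cong V_{\bar a}$. Condition (ii) says that the non-nilpotent
composition factors of $V_a\otimes V_b$ are the $V_c$, with multiplicities $N_{ab}^c$.

Given an inner product on a tensor $V$, put
\[
\mathbb E(z)=\sum_i u_i^*zu_i,\qquad\mathbb E'(z)=\sum_iu_izu_i^*.
\]
We use the Perron--Frobenius theorem of \cite{EH} in this form: if $V$ is irreducible, then both
$\mathbb E$ and $\mathbb E'$ have a positive definite eigenvector for their common spectral radius.

\begin{lem}\label{normal form}
Each $V_a$ has an inner product such that $\sum u_i^*u_i=1$. The norms $\|O_a^{(n)}\|_2$ are bounded
in $n$, and $1$ is an eigenvalue of $T_{V_a}$ only if $V_a$ is trivial.
\end{lem}

\begin{proof}
Let $w$ run over the words of length $n$ in the $u_i$. Then
$\|O_a^{(n)}\|_2^2=\sum_w|\Tr w|^2=\Tr(\mathbb E^n)$. By (iii) the spectral radius of $\mathbb E$ is
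$1$, and a positive definite fixed point gives the inner product. For it,
$\sum_w|\Tr w|^2\le\dim V_a\sum_w\Tr(w^*w)=(\dim V_a)^2$. If $u_0v=v\neq0$, then $u_iv=0$ for all
$i\ne0$, so $v$ spans a trivial submodule.
\end{proof}

\begin{lem}\label{semisimple}
In $\Q$ we have $V_a\otimes V_b\cong\bigoplus_cV_c^{\oplus N_{ab}^c}$.
\end{lem}

\begin{proof}
For large $n$, the number $\|O_a^{(n)}\|_4^4$ is a fixed linear combination of the $\tau(O_c^{(n)})$,
so it is bounded. Let $z$ be a word of length $l$. Then $O_a^{(n)}(z)$ is obtained from $O_a^{(n+l)}$
by multiplying the last $l$ sites by a fixed operator and taking the normalized trace over them. The
words span $\End(V_a)$, so $\|O_a^{(n)}(z)\|_4$ is bounded for every $z$. By H\"older's inequality,
$\|O_a^{(n)}(z)O_b^{(n)}(z')\|_2$ is bounded for all $z,z'$. This means that
\begin{equation}\label{bounded}
\sup_n\sum_{|w|=n}\|w\|^2<\infty
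\end{equation}
on $V_a\otimes V_b$. The same is then true on its subquotient $W=(V_a\otimes V_b)^\sharp$. We show
that $W$ is a semisimple module.

Choose an inner product on $W$. By \eqref{bounded}, the averages of the $\mathbb E^n(1)$ have a limit
point $g\ge0$, and $\mathbb E(g)=g$. The kernel of $g$ is a submodule. If it were nonzero it would
contain some $V_c$, since $W$ has no nilpotent submodule. But for $0\neq v\in V_c$ the sums
$\sum_{|w|=n}\|wv\|^2$ are bounded away from zero, by Lemma \ref{normal form}. So $g$ is positive
definite, and after changing the inner product we may assume $\mathbb E(1)=1$. As $W$ has no nilpotent
quotient, the same argument for the adjoints gives a positive definite $g'$ with $\mathbb E'(g')=g'$.

Let $p$ be the orthogonal projection onto a submodule. The operator $\mathbb E(1-p)$ lies between $0$
and $1$ and vanishes on the range of $p$. Hence $\mathbb E(1-p)\le1-p$, that is, $\mathbb E(p)\ge p$.
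Since $\Tr\big(g'(\mathbb E(p)-p)\big)=0$, we get $\mathbb E(p)=p$. Compressing by $1-p$ gives
$p\,u_i(1-p)=0$ for all $i$. So the orthogonal complement is a submodule too.
\end{proof}

Thus the direct sums of the $V_a$ form a semisimple full monoidal subcategory $\C$ of $\Q$.

\begin{lem}\label{fixed}
Let $W$ be a tensor that is isomorphic in $\Q$ to an object of $\C$.
\begin{enumerate}
\item If $T_Ws=s$, there is a morphism $f:1\to W$ in $\Q$ with $\Gamma(f)(1)=s\in\Gamma_0(W)$.
\item If $\lambda\in W^*$ and $\lambda T_W=\lambda$, there is a morphism $f:W\to1$ in $\Q$ with
$\Gamma(f)(\xi)=(\lambda\otimes\id)(\iota^l\xi)$ for $\xi\in\Gamma_n(W)$ and $l\ge\dim W$.
\end{enumerate}
\end{lem}

\begin{proof}
The vector $s=T_W^ls$ lies in $W'$, and the functional $\lambda=\lambda T_W^l$ kills the nilpotent
submodules. So they define a vector and a functional on $W^\sharp$, both fixed by $T_{W^\sharp}$. By
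Lemma \ref{normal form} they are supported on the trivial summands of $W^\sharp$, hence they are module
maps. The formulas follow, since $\iota^l\xi\in\Gamma_{n+l}(W')$.
\end{proof}

\begin{prop}\label{rigid}
The category $\C$ is rigid and unitary. The dual of $V_a$ is $\overline{V_a}$.
\end{prop}

\begin{proof}
Let $V=V_a$, with the inner product of Lemma \ref{normal form} and an orthonormal basis $(e_j)$. We
have $T_{\overline V\otimes V}=\sum\overline{u_i}\otimes u_i$, so the inner product is a fixed
functional. Let $\ev:\overline V\otimes V\to1$ be the morphism given by Lemma \ref{fixed}. For
$\xi=\sum e_j\otimes z_j$ put $\overline\xi=\sum\overline{e_j}\otimes z_j^*$. This operation commutes
with $\iota$, and we define
\[
\langle\xi|\xi'\rangle=\Gamma(\ev)(\overline\xi\,\xi')\in A,\qquad\xi,\xi'\in\Gamma(V).
\]
If $\xi$ and $\xi'$ are written at a sufficiently high level, then
$\langle\xi|\xi'\rangle=\sum z_j^*z_j'$. So this form is Hermitian and positive, and
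$\tau\langle v|v\rangle=\|v\|^2$ for $v\in\Gamma_0(V)$.

Write a positive definite fixed point of $\mathbb E'$ as $\sum v_jv_j^*$, with $v_j\neq0$. Then
$\sum v_j\otimes\overline{v_j}$ is fixed by $T_{V\otimes\overline V}$, and it defines
$\coev:1\to V\otimes\overline V$. The endomorphism $f=(\id\otimes\ev)(\coev\otimes\id)$ of $V$
satisfies $\Gamma(f)(\xi)=\sum v_j\langle v_j|\xi\rangle$. Hence
\[
\langle v_1|\Gamma(f)v_1\rangle=\sum_j\langle v_j|v_1\rangle^*\langle v_j|v_1\rangle\ne0 .
\]
So $f$ is a nonzero scalar, and we rescale $\coev$ to get $f=\id$. The scalar
$f'=(\ev\otimes\id)(\id\otimes\coev)$ satisfies $\ev(f'\otimes\id)=\ev(\id\otimes f)$, so $f'=\id$.
Thus $\overline V$ is a left dual of $V$. Exchanging $V$ and $\overline V$ shows that it is also a
right dual.

For a product $X$ of tensors $V_a$, let $\ev_X:\overline X\otimes X\to1$ be the nested evaluation. The
$A$-valued form it defines on $\Gamma(X)$ is the interior tensor product of the forms above, so it is
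positive. It is nondegenerate because $\ev_X$ is a duality. Hence its composition with $\tau$ is an
inner product. Given $f:X\to Y$, define $f^\dagger:Y\to X$ in $\C$ by
$\ev_X(\id\otimes f^\dagger)=\ev_Y(\overline f\otimes\id)$. Then $\Gamma(f^\dagger)$ is the adjoint of
$\Gamma(f)$ for the $A$-valued forms. The functor $\Gamma$ is faithful on $\C$, since
$\Gamma(V_a)\neq0$. So $\dagger$ is a positive involution compatible with tensor products, and it
extends to direct sums.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{semisimple} together with Proposition \ref{rigid}. Part (2) follows from
Proposition \ref{algebraic} and Lemma \ref{normal form}.

(3) Suppose there is a sequence of MPO algebras, with sets $S_\nu$, whose families of $F$-matrices are
pairwise inequivalent. All the tensors involved are composition factors of tensors of dimension at
most $D^3$. Passing to a subsequence, we may assume that the labels, bond dimensions and multiplicities
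do not depend on $\nu$. With the notation of Lemma \ref{descent}, the families are then points
$p_\nu\in Y(\mathbb C)$ in distinct $G(\mathbb C)$-orbits.

Let $k$ be the ultrapower of $\mathbb C$ along a nonprincipal ultrafilter. For each label in $S_\nu$,
take the ultraproducts of the corresponding tensors and of their conjugates. They are tensors over $k$,
and any product $W$ of them is an ultraproduct of tensors $W_\nu$ of a fixed dimension. The formation
of $W^\sharp$ and of morphism spaces is linear algebra in bounded dimension, so it commutes with
ultraproducts. By \L o\'s's theorem, $W^\sharp$ is a direct sum of irreducible tensors, the nontrivial
summands $V$ do not have $1$ as an eigenvalue of $T_V$, and the duality identities hold.

So the direct sums of these summands form a tensor category over $k$ to which Proposition
\ref{algebraic} applies. The point $(p_\nu)\in Y(k)$ is a family of its $F$-matrices, and therefore it
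is $G(k)$-conjugate to some $q\in Y(\Qb)$. By \L o\'s's theorem again, infinitely many $p_\nu$ are
$G(\mathbb C)$-conjugate to $q$. This is a contradiction.
\end{proof}

\section{Examples and graded tensor categories}

\begin{ejem}
A countable group of translation invariant matrix product unitaries is an MPO algebra, since each such
unitary is given by an irreducible tensor \cite{CPSV}. The associated category is
$\mathrm{Vec}_G^\beta$, where $\beta$ is the anomaly. If $\beta$ is nontrivial there is no fiber
functor, so the nilpotent tensors cannot be avoided.
\end{ejem}

\begin{ejem}
On a chain of qubits, the Kramers--Wannier operator $\mathsf D$ satisfies
$\mathsf D^2=(1+\mathsf F)\mathsf T$, where $\mathsf F$ is the spin flip and $\mathsf T$ is a
translation by one site \cite{SSS}. It generates an infinite category, graded by $\mathbb Z$. The odd
components have no invertible objects, so the grading is not strong in the sense of \cite{Ga}.
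\end{ejem}

Let $\C=\bigoplus_{g\in G}\C_g$ be a graded tensor category. Multiplying its associator by a normalized
cocycle $\beta\in Z^3(G,\mathbb C^*)$ gives a tensor category $\C^\beta$ with the same fusion rules.

\begin{corol}\label{graded}
Let $\C$ be a unitary tensor category, faithfully graded by a countable group $G$, whose trivial
component is a fusion category. The classes $\beta$ for which $\C^\beta$ has a balanced action on a
locally semisimple algebra lie in one coset of $H^3(G,\Qb^*)$ in $H^3(G,\mathbb C^*)$. In particular,
this holds for the classes such that $\C^\beta$ is the category of an MPO algebra.
\end{corol}

\begin{proof}
Let $\dim$ be the positive dimension function of $\C$. Each component has finitely many simple
objects. Let $R_g$ be the multiple of $\sum_{a\in\C_g}\dim(a)\,a$ that has dimension $1$. By Frobenius
reciprocity, $R_gR_h=R_{gh}$ in the fusion algebra.

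Suppose that $\C^\beta$ and $\C^{\beta'}$ have balanced actions. Put $\omega=\beta'/\beta$, and let
$\partial$ be a derivation of $\mathbb C$. By Theorem \ref{balanced}, each of the two categories has
connections making all its $F$-matrices horizontal. The two families of connections differ by
endomorphisms $\xi_{ab}^c$ of the spaces $\Hom(a\otimes b,c)$. Define a bilinear form on the fusion
algebra by $B(a,b)=\sum_c\dim(c)\Tr\xi_{ab}^c$.

Let $a,b,c$ have degrees $g,h,l$. Subtract the two equations expressing that $F_{abc}^d$ is horizontal,
take traces, and sum over $d$ with weights $\dim(d)$. With a suitable choice of the sign of $\xi$, we
get
\[
\dim(abc)\,\frac{\partial\omega}{\omega}(g,h,l)=\dim(a)B(b,c)-B(ab,c)+B(a,bc)-\dim(c)B(a,b).
\]
Both sides are linear in $a,b,c$, so we can replace these by $R_g,R_h,R_l$. Then
$\partial\omega/\omega$ is the coboundary of $(g,h)\mapsto B(R_g,R_h)$. It follows that the values of
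$\omega$ on $H_3(G,\mathbb Z)$ are killed by every derivation, so they are algebraic. Since $\Qb^*$ and
$\mathbb C^*$ are divisible, the class of $\omega$ belongs to $H^3(G,\Qb^*)$.
\end{proof}

For $G=\mathbb Z^3$, the unitary twists $\C^\beta$ are parametrized by a circle. At most countably
many of them come from an MPO algebra, whatever the space $H$ and the bond dimensions.

\end{document}
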